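\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\swapnumbers
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\scl}[1]{\langle #1\rangle}

\title{A Proof by Hand that the Universal Locally Projective Polytope of Type $\{5,3,5\}$ has Group $J_1\times L_2(19)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hartley and Leemans showed by computer that the universal polytope with dodecahedral facets and hemi-icosahedral vertex figures is finite, with group $J_1\times L_2(19)$. We give a proof that can be checked by hand. Each generator is written as a product of two involutions, and a calculation with the ten facets around one vertex shows that the first factors commute with the second.
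\end{abstract}

\section{Introduction}

The theorem treated here can be read in two ways. As a statement about polytopes, it says that the universal polytope $\CP=\{\{5,3\},\{3,5\}_5\}$ is finite. As a statement about Coxeter groups, it says that a single extra relation turns the infinite group $[5,3,5]$ into the direct product of the Janko group $J_1$ and $L_2(19)$. We work with the group, and refer to \cite{ms} for abstract polytopes and their correspondence with string C-groups.

Write $a,b,c,d$ for the usual generators $s_0,s_1,s_2,s_3$. The group in question is the group $W$ with defining relations
\begin{gather*}
a^2=b^2=c^2=d^2=(ac)^2=(ad)^2=(bd)^2=1,\\
(ab)^5=(bc)^3=(cd)^5=1,\qquad (bcd)^5=1.
\end{gather*}
Put
\[
z=(abc)^5,\qquad t=(zd)^3,
\]
and let $N'$ and $N''$ be the normal closures of $t$ and $z$ respectively.

The isomorphism $W\cong J_1\times L_2(19)$ is due to Hartley and Leemans \cite{hl}. It supplied the last case needed to classify the locally projective polytopes of rank~4 (see \cite{har,lee}). Their proof takes $W/N''$ from Coxeter and identifies $W/N'$ by computer. To bound $|W|$, they compute a presentation for a subgroup of index 20 and find, again by computer, that it defines a group of order $30020760$. We know of no earlier proof that avoids a machine computation.

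Here the direct decomposition is derived from the relations, with no prior bound on $|W|$. We take from \cite{hl} the subgroups $N'$ and $N''$, and the observation that $d$ is the product of $t$ and a conjugate of $z$. The relation $t^2=1$, which is a consequence of the theorem there, is our first goal. The method of calculating with the conjugates of an involution under a finite subgroup is Curtis's symmetric generation \cite{cur}.

We quote the following classical facts.
\begin{itemize}
\item[(A)] Each of $[5,3]$ and $[3,5]$ is $C_2\times A_5$. The factor $A_5$ consists of the words of even length, and the centre is generated by $(s_0s_1s_2)^5$.
\item[(B)] The relations $(s_0s_1s_2)^5=(s_1s_2s_3)^5=1$ turn $[3,5,3]$ into $L_2(11)$ and $[5,3,5]$ into $L_2(19)$. These are the groups of the 11-cell \cite{cox11} and the 57-cell \cite{cox57}.
\item[(C)] The subgroups $A_5$ of $L_2(11)$ are equivalent under automorphisms. The action on the 11 cosets of one of them is 2-transitive, and an element of order 5 fixes exactly one coset \cite{atlas}.
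\item[(D)] The group $J_1$ has order $2^3\cdot3\cdot5\cdot7\cdot11\cdot19$. Its elements of orders 2 and 3 have centralizers $C_2\times A_5$ and $C_3\times D_{10}$. It acts distance-transitively on the Livingstone graph $\Lambda$, with vertex stabilizer $L_2(11)$ and edge stabilizer $C_2\times A_5$. The intersection array of $\Lambda$ is $\{11,10,6,1;1,1,5,11\}$, so the spheres about a vertex have sizes $1,11,110,132,12$ (see \cite{janko,liv,bcn}).
\end{itemize}

Section~\ref{two} identifies $W/N'$ and $W/N''$. Section~\ref{struct} proves that $W$ is their direct product, and Section~\ref{quos} returns to the polytope. Throughout, $r^h=h^{-1}rh$, and permutations act on the right.

\section{The Two Simple Quotients of $W$}
\label{two}

By (B), $W/N''\cong L_2(19)$. The other quotient requires a lemma, which will also be the main tool in Section~\ref{struct}. We state it for the types $\{5,3,5\}$ and $\{3,5,3\}$ together.

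\begin{lemma}\label{conj}
Let $\{p,q\}=\{3,5\}$, and let $a,b,c,d$ be elements of any group that satisfy the relations of $[p,q,p]$ and $(bcd)^5=1$. Put $z=(abc)^5$ and
\[
e=(cd)^{(p-1)/2},\quad f=(bc)^{(q-1)/2},\quad g=(ab)^{(p-1)/2},\quad y=efg.
\]
Then $d^e=c$, $c^f=b$, $b^g=a$ and $b^{ef}=bd$. Moreover
\[
d^y=a,\qquad b^y=ad,\qquad a^y=zac.
\]
In particular, $(ab)^y=zcd$ and $(zcd)^p=1$.
\end{lemma}

\begin{proof}
The first three equations restate $(cd)^p=(bc)^q=(ab)^p=1$.

Suppose that $r$ and $s=r^h$ are distinct commuting involutions in $A_5$, with $h\in A_5$. Then $h$ normalizes their common centralizer $\scl{r,s}$, and acts on it with order~3. Hence $s^h=rs$. By (A), we may apply this to $d^{ef}=b$ and to $(zc)^{fg}=za$. We obtain $b^{ef}=bd$ and $(za)^{fg}=ac$. The formulas for $y$ follow, since $g$ commutes with $d$ and $e$ commutes with $a$.
\end{proof}

From now on $e,f,g,y$ denote these elements in $W$, where $p=5$. Thus in $W$
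\begin{equation}\label{five}
(zcd)^5=1.
\end{equation}

The next result is not new. Presentations of $J_1$ of this kind go back to Soicher \cite{soi} and Curtis \cite{cur}, and the corresponding polytope is constructed from $\Lambda$ in \cite{hhl}. We include a proof, which is in essence Curtis's double coset enumeration, shortened by using (D).

\begin{proposition}\label{janko}
$W/N'\cong J_1$.
\end{proposition}

\begin{proof}
We first map $W/N'$ onto $J_1$. Fix a vertex $o$ of $\Lambda$ and an edge on it. The stabilizer of this edge is $\scl{a'}\times B$, where $B\cong A_5$ fixes $o$ and $a'$ reverses the edge. By (B) and (C), the stabilizer of $o$ has generators $b',c',d',z'$ that satisfy, in this order, the relations of the 11-cell, with $B=\scl{c',d',z'}$. The involutions $a'$ and $b'$ centralize the element $d'z'$ of order~3, so $(a'b')^5=1$ by (D). Hence $a',b',c',d'$ satisfy the relations of $W$.

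The resulting map $[5,3]\to C_{J_1}(z')/\scl{z'}\cong A_5$ is nontrivial on $bc$, so it kills the centre. Thus $(a'b'c')^5\in\scl{z'}$. If this element were trivial, then $J_1$ would contain $L_2(19)$, whose order is divisible by~9. So $z$ maps to $z'$ and $t$ maps to~1. The map is onto because $\Lambda$ is connected.

Now work in $W/N'$. By (\ref{five}) and (B), $L=\scl{b,c,d,z}$ maps isomorphically onto the stabilizer of $o$. Let $i,j,k,l$ range over the 11 conjugates of $a$ under $L$. Let $\Gamma$ be the graph on the right cosets of $L$ in which the neighbours of $Lh$ are the cosets $Lih$. It is connected, and $Lh\mapsto o^h$ is a covering of $\Lambda$. Write $\Gamma_n$ and $\Lambda_n$ for the spheres of radius $n$ about $L$ and $o$. We show that $\Gamma_n$ lies over $\Lambda_n$ for every $n$. Then only $L$ lies over $o$, so the map to $J_1$ is injective. The claim is clear for $n\le2$, since $\Lambda$ has no triangles.

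\smallskip\noindent\emph{Radius 3.}
Call the images under $L$ of $\{a,a^b,a^{bc}\}$ \emph{special triples}. This triple is stabilized by the group $\scl{b,c,z}$ of order 12, which induces $S_3$ on it. So the number of special triples divides 55. By 2-transitivity, each of the 55 pairs then lies in exactly three of them. The relations $(ab)^5=1$ and $(abc)^5=z$ give
\[
ijiji\in L\quad(i\ne j),\qquad ijkij\in L\quad(\{i,j,k\}\text{ special}).
\]
Thus a vertex $Ljk$ of $\Gamma_2$ has one neighbour in $\Gamma_1$ and four in $\Gamma_2$. Its other six neighbours, the $Lijk$ with $\{i,j,k\}$ a nonspecial triple, must lie over $\Lambda_3$.

\smallskip\noindent\emph{Radius 4.}
The stabilizers in $L$ of vertices of $\Lambda_2$ and $\Lambda_3$ have the coprime orders 6 and~5. So $L$ permutes regularly the 660 geodesics from $L$ to $\Gamma_3$. The special triples containing a fixed $i$ define a cubic graph on ten points, which cannot be a disjoint union of complete graphs. We can therefore choose distinct $i,j,k,l$ with $\{i,j,k\}$ and $\{i,k,l\}$ special and $\{i,j,l\}$ nonspecial. With $\sigma=iklik\in L$, the vertex
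\[
\xi=Lijl=Ljikl=Lj^\sigma ki
\]
of $\Gamma_3$ ends two geodesics, one through $Ll$ and one through $Li$. Hence $\xi$ is fixed by an element of $L$ of order~5. This element fixes the unique neighbour of $\xi$ over $\Lambda_4$, and by (C) permutes the other ten in two 5-cycles. One cycle contains $Ljl\in\Gamma_2$ and the other contains $Ljijl=Ljil\in\Gamma_3$. Since $L$ is transitive on $\Gamma_3$, it follows that $\Gamma_4$ lies over $\Lambda_4$.

\smallskip\noindent\emph{Radius 5.}
Let $\xi,\eta,\zeta$ be a path with $\xi\in\Gamma_3$ and $\eta\in\Gamma_4$. It lies on a pentagon, namely a translate of some $Li,L,Lj,Lij,Lji$. By the intersection array, distinct vertices of $\Lambda_4$ are at distance at least~3. So $\eta$ is the only vertex of this pentagon in $\Gamma_4$. Going round the other way from $\xi$ to $\zeta$, we stay within distance 3 of $L$. Hence $\Gamma_5$ is empty.
\end{proof}

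\section{The Direct Decomposition of $W$}
\label{struct}

Let $H_0=\scl{b,c,d}$ and $H_3=\scl{a,b,c}$.

\begin{theorem}\label{cgroup}
$W$ is a string C-group with $H_3\cong[5,3]$ and $H_0\cong A_5$. Thus $\CP$ exists and has automorphism group $W$.
\end{theorem}

\begin{proof}
The elements $z$ and $bc$ have nontrivial images in $J_1$, so (A) gives the two isomorphisms. The intersection $H_0\cap H_3$ contains the maximal subgroup $\scl{b,c}$ of $H_0$. It does not contain $d$, since the images of $d$ and $z$ in $J_1$ do not commute. So it equals $\scl{b,c}$, and $W$ is a C-group by \cite[Proposition 2E16]{ms}. Its polytope is universal because every defining relation is forced by the rank~4 string diagram, the facets or the vertex figures.
\end{proof}

The element $z$ is the central inversion of a facet. Let $G$ be the subgroup generated by its conjugates under $H_0$, that is, by the inversions of the ten facets at a vertex.

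\begin{lemma}\label{local}
The element $t$ centralizes $G$, and $t^2=1$.
\end{lemma}

\begin{proof}
Identify $H_0$ with $A_5$ by
\[
b=(1\,2)(3\,4),\qquad c=(1\,2)(4\,5),\qquad d=(1\,3)(2\,4).
\]
Then $cd=(1\,4\,5\,2\,3)$, and $\tau=ef$ is $(1\,4\,2)$. Since $z$ commutes with the stabilizer $\scl{b,c}$ of $\{1,2\}$, its conjugates may be labelled $z_{ij}$ by unordered pairs, with $z=z_{12}$. Name them
\begin{gather*}
u=z_{12},\quad v=z_{14},\quad w=z_{24},\qquad
u'=z_{34},\quad v'=z_{23},\quad w'=z_{13},\\
x_i=z_{i5}\quad(1\le i\le4).
\end{gather*}
Conjugation by $b$ and by $\tau$ permutes these involutions as
\[
(v\;v')(w\;w')(x_1\;x_2)(x_3\;x_4)\quad\text{and}\quad
(u\;v\;w)(u'\;v'\;w')(x_1\;x_4\;x_2).
\]
Relation (\ref{five}) reads $ux_3wx_1u'=1$. Conjugating by $b$ and $\tau$ gives
\begin{equation}\label{F}
\begin{aligned}
x_1wx_3&=x_2w'x_4=u'u,\\
x_4ux_3&=x_1u'x_2=v'v,\\
x_2vx_3&=x_4v'x_1=w'w.
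\end{aligned}
\end{equation}
The first and third rows give $x_3vx_2=ww'=(x_3uu'x_1)(x_4uu'x_2)$, so
\begin{equation}\label{v}
v=uu'\,x_1x_4\,uu'.
\end{equation}
The second row gives $x_1x_4=(u'x_2vv')(v'vx_3u)=u'x_2x_3u$. Substituting, we find $v=ux_2x_3u'$. Conjugating by $b$ and $\tau$ again, we have
\begin{equation}\label{N}
\begin{aligned}
x_2x_3&=uvu', &\qquad x_1x_4&=uv'u',\\
x_1x_3&=vwv', & x_4x_2&=vw'v',\\
x_4x_3&=wuw', & x_2x_1&=wu'w'.
\end{aligned}
\end{equation}

\smallskip\noindent\emph{Step 1: each of $u,u',v,v'$ inverts $t$.}
The element $t=(ud)^3=uu'ud$ is inverted by $u$ and $d$, and is centralized by $a$ and $b$. By (\ref{v}) and (\ref{N}),
\[
v=uu'u\,v'\,u'uu'=tvt,
\]
where we used $u^d=u'$ and $v^d=v'$. So $v$ inverts $t$, and then so do $u'$ and $v'$.

\smallskip\noindent\emph{Step 2: $M=\scl{u,u',v,v'}$ contains $w$ and $w'$, and $|G:M|\le2$.}
By the first row of (\ref{N}), we have cosets $P=Mx_1=Mx_4$ and $Q=Mx_2=Mx_3$. By the first two rows of (\ref{F}), each of $u,u',w,w'$ interchanges $P$ and $Q$. Therefore
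\[
Qx_4x_3=Qwuw'=P,\quad Px_2vx_3=Pw'w=P,\quad Px_2x_1=Pwu'w'=Q.
\]
Using these in turn, together with $x_3x_4=w'uw$ and $x_3x_1=v'wv$, we get
\[
Mw'uw=Qx_4=Px_3=Px_2v=Qx_1v=Mw.
\]
Hence $w'\in M$, and so $w=(w')^b\in M$. Now $x_1x_3=vwv'\in M$, so $P=Q$. Each $x_i$ interchanges $M$ and $P$, and by (\ref{F}) the other six generators fix both. Thus $G=M\cup P$.

\smallskip\noindent\emph{Step 3: $t^2$ is central in $W$.}
Every element of $M$ centralizes or inverts $t$. The identity $x_2x_1\cdot x_1x_3=x_2x_3$ reads
\[
wu'w'\cdot vwv'=uvu'.
\]
Here $w$ occurs twice, and the letters of Step~1 occur six times in all. So $w'$ centralizes $t$, and so does $w=(w')^b$. It follows that both $t^\tau=(vb)^3$ and $t^{\tau^2}=(wbd)^3$ invert $t$. Conjugating the second statement by $\tau$, we see that $t$ and $t^\tau$ invert each other. Hence
\[
t^{-2}=t^{-1}(t^\tau)^{-1}t\,t^\tau=(t^2)^\tau.
\]
As $\tau$ has order 3, this forces $t^{-2}=t^2=(t^2)^\tau$.

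So $t^2$ commutes with $a$ and with $\scl{b,\tau}=A_4$. These generate $W$. Indeed, $H_0=\scl{c,d}A_4$, so the group they generate contains all the conjugates of $a$ under $H_0$. It therefore contains all the conjugates of $b=a\,a^ba\,a^ba$ under $H_0$, among them $c$ and $d$.

\smallskip\noindent\emph{Step 4: conclusion.}
The element $t^2=(uu')^3$ is conjugate under $H_0$ to $(x_1w)^3$, so the two are equal by Step~3. Modulo $[G,G]$ this says $uu'\equiv x_1w$, and the first relation of (\ref{F}) gives $x_3\equiv1$. Since $H_0$ is transitive on the ten generators, $G$ is perfect. By Step~2, $G=M$, so $G$ normalizes $\scl{t}$. A perfect group acts trivially on a cyclic group, so $G$ centralizes $t$. As $u$ also inverts $t$, we have $t^2=1$.
\end{proof}

\begin{theorem}\label{main}
$W=N''\times N'\cong J_1\times L_2(19)$.
\end{theorem}

\begin{proof}
Define
\begin{equation}\label{bars}
\bar d=t,\qquad \bar c=\bar d^{\,e},\qquad \bar b=\bar c^{\,f},\qquad \bar a=\bar b^{\,g},
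\end{equation}
and put $\hat r=r\bar r$ for $r\in\{a,b,c,d\}$. By Lemma~\ref{local}, $d$ commutes with $t$, and $\hat d=u'uu'$ is a conjugate of $z$. Conjugating by $e,f,g$ in turn, we see that each generator factors as $r=\hat r\bar r=\bar r\hat r$, with $\hat r$ conjugate to $z$ and $\bar r$ conjugate to $t$. We shall show that every hatted letter commutes with every barred letter.

\smallskip\noindent\emph{Step 1: the letters $b,c,d$.}
Let $C$ be the centralizer of $G$ in $W$. Since $H_0$ normalizes $G$ and $C$, we have
\[
\hat b,\hat c,\hat d\in G,\qquad \bar b,\bar c,\bar d\in C.
\]
So a word in $b,c,d$ is the product of its hatted and barred versions, and it acts on $C$ as its barred version does. The equations $\bar d^{\,e}=\bar c$, $\bar c^{\,f}=\bar b$ and $\bar d^{\,b}=\bar d$ thus become
\[
(\bar c\bar d)^5=(\bar b\bar c)^3=(\bar b\bar d)^2=1,
\]
and the same relations follow for the hatted letters. Also, $z$ commutes with $\hat b$ and $\hat c$, while $(zd)^3=\bar d$ and (\ref{five}) give $(z\hat d)^3=(z\hat c\hat d)^5=1$.

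Lemma~\ref{conj} therefore applies, with $p=3$, to $\hat b,\hat c,\hat d,z$. It gives $(\epsilon\hat dz)^3=1$, where $\epsilon=(\hat b\hat c\hat d)^5$. Now $\epsilon=(\bar b\bar c\bar d)^{-5}$ lies in $C$, so $\epsilon^3=1$. Since $\epsilon^2=1$ by (A), we get $\epsilon=1$. (This is the known fact that either extra relation of the 11-cell implies the other; see \cite{lee}.)

Thus $\bar b,\bar c,\bar d$ satisfy all the relations of $H_0$. In particular, $b^{ef}=bd$ gives $\bar b^{\,ef}=\bar b\bar d$. As $g$ commutes with $t$,
\begin{equation}\label{by}
\bar b^{\,y}=\bar a\bar d.
\end{equation}

\smallskip\noindent\emph{Step 2: the letter $a$ with $c$ and $d$.}
Since $t$ commutes with $d,b,a$, Lemma~\ref{conj} shows that $\bar a=t^y$ commutes with $a$, $ad$ and $zac$. Also $\bar a=\bar c^{\,fg}$ commutes with $z$, because $\bar c$, $f$ and $g$ do. Hence $\bar a$ centralizes $E=\scl{z,c,d}$. So does $a$, and therefore so does $\hat a$. The group $E$ contains $\bar c,\bar d,\hat c,\hat d$.

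\smallskip\noindent\emph{Step 3: the letters $a$ and $b$.}
We conjugate by $y$. Put $h=g^y=(zcd)^2\in E$. By (\ref{by}) and Step~2,
\[
\hat b^{\,y}=ad\,\bar a\bar d=\hat a\hat d,\qquad
\bar a^{\,y}=(\bar b^{\,y})^h=\bar a\,\bar d^{\,h}.
\]
The element $\bar a$ commutes with $\hat a$ and $\hat d$. So does $\bar d^{\,h}$, because it lies in $E\cap C$. Hence $\bar a$ commutes with $\hat b$. The involution $bg=babab$ interchanges $\bar a$ with $\bar b$ and $\hat a$ with $\hat b$, so $\bar b$ commutes with $\hat a$ as well.

\smallskip\noindent\emph{Step 4: conclusion.}
The subgroups $\scl{\hat a,\hat b,\hat c,\hat d}$ and $\scl{\bar a,\bar b,\bar c,\bar d}$ centralize each other and generate $W$. They are therefore normal, and equal to $N''$ and $N'$ respectively. In particular, $N'\cap N''$ is central in $W$.

As in Step~1, the equation $\bar b^{\,g}=\bar a$ now becomes $(\bar a\bar b)^5=1$. The barred letters thus satisfy every defining relation of $W$, and $r\mapsto\bar r$ extends to an epimorphism $\phi\colon W\to N'$. It induces the identity modulo $N''$, so $\phi(z)$ lies in $N'\cap N''$ and is central. Applying $\phi$ to $(zcd)^5=(cd)^5=z^2=1$ gives $\phi(z)=1$.

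Hence $N'$ is a quotient of $W/N''\cong L_2(19)$, and has trivial centre. So $N'\cap N''=1$ and $W=N''\times N'\cong W/N'\times W/N''$. Proposition~\ref{janko} completes the proof.
\end{proof}

\section{The Regular Quotients of $\CP$}
\label{quos}

By Theorems~\ref{cgroup} and~\ref{main}, $\CP$ has $175560\cdot3420$ flags, and so $5003460$ facets and $10006920$ vertices. The only proper nontrivial normal subgroups of $W$ are $N'$ and $N''$. They give the polytope with group $J_1$ and the 57-cell. The list in \cite{hl} of all 145 quotients, regular or not, comes from a separate machine search through the subgroups of $J_1\times L_2(19)$. That search takes Theorem~\ref{main} as its starting point, and we have not repeated it.

\end{document}
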